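\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Runge Approximation by Moving Sources]{A Short Proof of Quantitative Runge Approximation for the Acoustic Helmholtz Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of the three Runge approximation theorems of Garc\'ia-Ferrero, R\"uland and Zato\'n for the acoustic Helmholtz equation, retaining Lipschitz domains, partial data and the explicit dependence on the frequency. We write the local solution as the potential of a source and push this source out of the domain. Apart from textbook facts, the argument uses a single weighted estimate on an annulus, which follows by integration by parts.
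\end{abstract}

\maketitle

\section{Introduction}

In this note we consider the cost of approximating a local solution of the acoustic Helmholtz equation
\begin{equation*}
Pu:=(\D+k^2q+V)u=0
\end{equation*}
by solutions in a larger domain. Garc\'ia-Ferrero, R\"uland and Zato\'n \cite{GRZ21} bounded this cost in terms of the error and the frequency $k$. Their bounds are \emph{exponential} in general geometries (Theorems~\ref{thm:1} and~\ref{thm:2} below) and \emph{polynomial} in a convex one (Theorem~\ref{thm:3}). They deduce them from stability estimates for the Cauchy problem of the dual equation.

We prove the same three theorems by constructing the approximation directly. A source in a ball can be replaced by a source in the concentric ball of half the radius, with an exponentially small error and at an exponentially large cost. Repeating this step carries any source out of the domain through the accessible part of the boundary, and what it leaves behind is the desired boundary datum. No estimate for a Cauchy problem is needed.

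\subsection{Setting}
Let $n\geq2$, $k\geq 1$, and let $\Omega_2\subset\R^n$ be a bounded, connected Lipschitz domain. The coefficients are real and satisfy
\begin{itemize}
\item[(i)] $V\in L^\infty(\Omega_2)$,
\item[(ii)] $\|q\|_{C^1(\Omega_2)}<\infty$ and $\kappa^{-1}\leq q\leq\kappa$ for some $\kappa>1$.
\end{itemize}
Let $\Sigma_{V,q}$ be the set of $\lambda$ for which $(\D+\lambda q+V)u=0$ has a nonzero solution in $H^1_0(\Omega_2)$. For a fixed $c>0$ we assume that
\begin{itemize}
\item[(a1)] $\dist(k^2,\Sigma_{V,q})>ck^{2-n}$.
\end{itemize}
These are the hypotheses of \cite{GRZ21}, except that we do not require $0\notin\Sigma_{V,q}$. As in the proofs given there, constants and exponents may depend on $n$, $c$, $\kappa$, $\|q\|_{C^1(\Omega_2)}$, $\|V\|_{L^\infty(\Omega_2)}$ and the sets named in the statement. They do not depend on $k$, on $\epsilon$ or on the solution.

\subsection{Runge approximation in general geometries}
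For $\Gamma\subset\p\Omega_2$ we write $\widetilde H^{1/2}(\Gamma)$ for the functions in $H^{1/2}(\p\Omega_2)$ with support in $\Gamma$. The main result is \cite[Theorem 1]{GRZ21}:

\begin{thm}\label{thm:1}
Let $\Omega_1\Subset\Omega_2$ be a Lipschitz domain for which $\Omega_2\setminus\overline{\Omega_1}$ is connected, and let $\Gamma\subset\p\Omega_2$ be relatively open and non-empty. Assume \textnormal{(i)}, \textnormal{(ii)} and \textnormal{(a1)}. There are $\mu>1$, $s\geq n+6$ and $C>1$ with the following property. If $v\in H^1(\Omega_1)$ solves $Pv=0$ in $\Omega_1$ and $\epsilon>0$, then some $u\in H^1(\Omega_2)$ with $Pu=0$ in $\Omega_2$ and $u|_{\p\Omega_2}\in\widetilde H^{1/2}(\Gamma)$ satisfies
\begin{equation*}
\|u-v\|_{L^2(\Omega_1)}\leq\epsilon\|v\|_{H^1(\Omega_1)},\qquad
\|u\|_{H^{1/2}(\p\Omega_2)}\leq Ce^{Ck^s\epsilon^{-\mu}}\|v\|_{L^2(\Omega_1)}.
\end{equation*}
\end{thm}

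For solutions which extend past $\overline{\Omega_1}$, the cost is a power of $\epsilon$ \cite[Theorem 2]{GRZ21}:

\begin{thm}\label{thm:2}
In the setting of Theorem~\ref{thm:1}, let $\widetilde\Omega_1$ be a Lipschitz domain with $\Omega_1\Subset\widetilde\Omega_1\Subset\Omega_2$. There are $\nu>1$ and $C>1$ with the following property. If $v\in H^1(\widetilde\Omega_1)$ solves $Pv=0$ in $\widetilde\Omega_1$ and $\epsilon>0$, then some $u\in H^1(\Omega_2)$ with $Pu=0$ in $\Omega_2$ and $u|_{\p\Omega_2}\in\widetilde H^{1/2}(\Gamma)$ satisfies
\begin{equation*}
\|u-v\|_{L^2(\Omega_1)}\leq\epsilon\|v\|_{H^1(\widetilde\Omega_1)},\qquad
\|u\|_{H^{1/2}(\p\Omega_2)}\leq Ce^{Ck}\epsilon^{-\nu}\|v\|_{L^2(\Omega_1)}.
\end{equation*}
\end{thm}

\subsection{Runge approximation in a convex geometry}
For concentric annuli and radially nondecreasing $q$, the cost is also a power of $k$ \cite[Theorem 3]{GRZ21}:

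\begin{thm}\label{thm:3}
Let $\delta\in(0,1)$, $\Omega_1=B_1\setminus\overline{B_{1/2}}$, $\widetilde\Omega_1=B_{1+\delta}\setminus\overline{B_{1/2}}$ and $\Omega_2=B_2\setminus\overline{B_{1/2}}$. Assume \textnormal{(i)}, \textnormal{(ii)}, \textnormal{(a1)} and $x\cdot\nabla q\geq0$. There are $\nu>1$, $s>3$ and $C>1$ with the following property. If $v\in H^1(\widetilde\Omega_1)$ solves $Pv=0$ in $\widetilde\Omega_1$, $v=0$ on $\p B_{1/2}$, and $\epsilon>0$, then some $u\in H^1(\Omega_2)$ with $Pu=0$ in $\Omega_2$ and $u=0$ on $\p B_{1/2}$ satisfies
\begin{equation*}
\|u-v\|_{L^2(\Omega_1)}\leq\epsilon\|v\|_{H^1(\widetilde\Omega_1)},\qquad
\|u\|_{H^{1/2}(\p B_2)}\leq Ck^s\epsilon^{-\nu}\|v\|_{L^2(\Omega_1)}.
\end{equation*}
\end{thm}

In \cite{GRZ21} Theorem~\ref{thm:2} is then applied to a partial data Calder\'on problem. That application uses only the statement of the theorem, and we do not repeat it.

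\subsection{Connection with the literature}
The proofs in \cite{GRZ21} follow the scheme of R\"uland and Salo \cite{RS19}. For Theorems~\ref{thm:1} and~\ref{thm:2}, the equation is lifted to $n+1$ dimensions, where the three balls inequality and the boundary stability estimate of \cite{ARRV09} apply. These give a logarithmic $L^2$ estimate, which is upgraded to $H^1$ by the higher integrability theorems of \cite{M63,JK95}. The approximation is then a truncated singular value expansion, whose completeness rests on the qualitative Runge theorem. Theorem~\ref{thm:3} requires in addition a Carleman estimate with divergence form right hand side, proved by a splitting argument. A recent variant of the scheme, for a fixed operator in a slab, replaces the singular values by a quadratic minimization but still relies on \cite{ARRV09}; see \cite[Lemma 4.2]{ZDJ26}.

Our argument shares the spectral bound and the chains of balls with \cite{GRZ21}, and uses none of the results just listed. There are two reasons for the saving. First, a source crosses $\Gamma$ by the same step that moves it in the interior, so that a Carleman estimate is needed only in $L^2$ and only for test functions. Second, in Theorem~\ref{thm:1} we shift the source off $\p\Omega_1$ by a one-sided mollification, so that no gradient has to be estimated near a Lipschitz boundary.

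The underlying ideas have the following origins. Pushing poles is Runge's own method \cite{R85}; see \cite{A93} for a quantitative version for harmonic functions and \cite{EGP19} for a qualitative one with variable coefficients. The closest works are those of Chen, Cheng and Li \cite{CCL26} and of Charron \cite{C26}. They push poles along chains of balls by means of Bessel expansions, for constant coefficients, fixed frequency and solutions which extend to a larger set. Our induction \eqref{eq:induction} is of the same kind as theirs. In place of the expansions we solve in a weighted $L^2$ space and cut off. This is H\"ormander's method \cite{H65}, which was used for a quantitative Runge theorem on Riemann surfaces in \cite{L14}. The resulting Lemma~\ref{lem:step} is a dual form of the three balls inequality. Finally, the identity \eqref{eq:identity} is a Rellich--Pohozaev form of the radial Carleman computations in \cite{CV02,D14,KV19}, and the use of the sign of $\p_r(r^2q)$ for Theorem~\ref{thm:3} is taken from \cite{GRZ21}.

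\subsection{Outline of the note}
Section~\ref{sec:sources} shows how to move sources out of the domain. Theorems~\ref{thm:1} and~\ref{thm:2} are deduced in Section~\ref{sec:Runge}, and Theorem~\ref{thm:3} in Section~\ref{sec:convex}.

\subsection{Notation and preliminaries}

\subsubsection{Notation}
Balls are open, $B_r=B_r(0)$, and $\lambda B$ is the ball concentric with $B$ with $\lambda$ times its radius. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and $H^2_c(U)$ for the functions in $H^2(\R^n)$ with compact support in $U$. For a cut-off function $\zeta$ we set $[\D,\zeta]w=2\nabla\zeta\cdot\nabla w+(\D\zeta)w$. Since real and imaginary parts can be approximated separately, all functions are taken to be real.

\subsubsection{Standard estimates}
Let $U'\Subset U$ and $w,Pw\in L^2(U)$. Interior regularity for the Laplacian, applied to $\D w=Pw-(k^2q+V)w$, gives
\begin{equation}\label{eq:interior}
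\|w\|_{H^2(U')}\leq C\big(k^2\|w\|_{L^2(U)}+\|Pw\|_{L^2(U)}\big).
\end{equation}

The Dirichlet realization $H$ of $-q^{-1}(\D+V)$ is self-adjoint in $L^2(\Omega_2,q\,dx)$ with spectrum $\Sigma_{V,q}$, and $P=q(k^2-H)$. Hence, by (a1), for each $f\in L^2(\Omega_2)$ there is a unique $Rf\in H^1_0(\Omega_2)$ with $PRf=f$. The operator $R$ is symmetric in $L^2(\Omega_2)$, and
\begin{equation}\label{eq:resolvent}
\|Rf\|_{L^2(\Omega_2)}\leq Ck^{n-2}\|f\|_{L^2(\Omega_2)}.
\end{equation}

All our approximations have the form $u=R(Pw)-w$, where $w\in H^2(\Omega_2)$ vanishes in $\Omega_1$. Such a function solves $Pu=0$ in $\Omega_2$, equals $-w$ on $\p\Omega_2$, and satisfies $u-Rf=R(Pw-f)$ in $\Omega_1$. By \eqref{eq:resolvent} and the trace theorem,
\begin{equation}\label{eq:correction}
\|u-Rf\|_{L^2(\Omega_1)}\leq Ck^{n-2}\|Pw-f\|_{L^2(\Omega_2)},\qquad
\|u\|_{H^{1/2}(\p\Omega_2)}\leq C\|w\|_{H^1(\Omega_2)}.
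\end{equation}

\subsubsection{A normalization}\label{sec:normalization}
In all three theorems we may assume that $v$ has $H^1$ norm one on its domain. If $\|v\|_{L^2(\Omega_1)}\leq\epsilon$, we take $u=0$. Otherwise $\epsilon<\|v\|_{L^2(\Omega_1)}\leq1$. It thus suffices to consider $\epsilon<1$, to achieve $\|u-v\|_{L^2(\Omega_1)}\leq\epsilon$, and to bound $\epsilon^{-1}\|u\|_{H^{1/2}(\p\Omega_2)}$ by the factor in front of $\|v\|_{L^2(\Omega_1)}$ in the respective theorem.

\section{Moving Sources out of the Domain}\label{sec:sources}

In this section we work in the setting of Theorem~\ref{thm:1}. We extend $q$ to a bounded Lipschitz function on $\R^n$, extend $V$ by zero, and put
\begin{equation*}
G:=\Omega_2\setminus\overline{\Omega_1},\qquad G_\rho:=\{x: B_\rho(x)\subset G\}.
\end{equation*}
Our aim is to approximate the potential of a source in $G_\rho$.

\begin{prop}\label{prop:sources}
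There is $m\geq1$ with the following property. Let $\rho\in(0,\frac12]$, $\eta\in(0,1]$, and let $f\in L^2(\R^n)$ vanish outside $G_\rho$. Then some $u\in H^1(\Omega_2)$ with $Pu=0$ in $\Omega_2$ and $u|_{\p\Omega_2}\in\widetilde H^{1/2}(\Gamma)$ satisfies
\begin{equation*}
\|u-Rf\|_{L^2(\Omega_1)}\leq\eta\|f\|,\qquad
\|u\|_{H^{1/2}(\p\Omega_2)}\leq (e^k/\eta)^{\rho^{-m}}\|f\|.
\end{equation*}
\end{prop}

The analytic input is the following solvability result on a fixed annulus. Its case (b) will be used in Section~\ref{sec:convex}.

\begin{lem}\label{lem:solve}
Let $A=B_4\setminus\overline{B_{1/2}}$, and let $q$, $V$ be any real functions with $\|q\|_{W^{1,\infty}(A)}+\|V\|_{L^\infty(A)}\leq M$. There is $C_0=C_0(n,M)$ such that the following holds. Let $\phi=\tau|x|^\sigma$, where either
\begin{itemize}
\item[(a)] $\sigma=-1$ and $\tau\geq C_0k$, or
\item[(b)] $\sigma=1$, $\tau\geq C_0$ and $2q+x\cdot\nabla q\geq0$ almost everywhere in $A$.
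\end{itemize}
Then for every $f\in L^2(A)$ there is $W\in L^2(A)$ with
\begin{equation*}
PW=f\ \text{ in }A,\qquad \|e^{-\phi}W\|_{L^2(A)}\leq\|e^{-\phi}f\|_{L^2(A)}.
\end{equation*}
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(A)$, $z=e^\phi\varphi$, $r=|x|$ and $Xz=x\cdot\nabla z+\frac{n-2}2z$. Since $\nabla\phi=\sigma\tau r^{\sigma-2}x$ and $\D\phi=(1+\sigma(n-2))\tau r^{\sigma-2}$, we have
\begin{equation*}
e^\phi P\varphi-Vz=\D z-2\sigma\tau r^{\sigma-2}Xz+bz,\qquad
b:=\tau^2r^{2\sigma-2}-\tau r^{\sigma-2}+k^2q.
\end{equation*}
Integration by parts gives
\begin{equation*}
\int\D z\,Xz\,dx=0,\qquad \int bz\,Xz\,dx=-\int\big(b+\tfrac12x\cdot\nabla b\big)z^2\,dx.
\end{equation*}
Multiplying by $-\sigma Xz$ and integrating, we therefore obtain
\begin{equation}\label{eq:identity}
\begin{split}
-\sigma\int(e^\phi P\varphi-Vz)\,Xz\,dx
&=\int2\tau r^{\sigma-2}(Xz)^2\,dx\\
&\quad+\int\Big(\tau^2r^{2\sigma-2}-\frac\tau2r^{\sigma-2}+\frac{\sigma k^2}2(2q+x\cdot\nabla q)\Big)z^2\,dx.
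\end{split}
\end{equation}
Recall that $\frac12<r<4$. In either case, if $C_0$ is large, the coefficients of $(Xz)^2$ and of $z^2$ are at least $M+1$. The right hand side is then at least $(M+1)\|z\|\|Xz\|$, while the left hand side is at most $(\|e^\phi P\varphi\|+M\|z\|)\|Xz\|$. As $Xz=0$ forces $z=0$ by \eqref{eq:identity}, it follows that
\begin{equation*}
\|e^\phi\varphi\|\leq\|e^\phi P\varphi\|.
\end{equation*}
Thus $e^\phi P\varphi\mapsto\int f\varphi\,dx$ is a well-defined functional of norm at most $\|e^{-\phi}f\|_{L^2(A)}$ on a subspace of $L^2(A)$. By the Riesz theorem it is represented by some $y\in L^2(A)$ obeying the same bound, and we take $W=e^\phi y$.
\end{proof}

We next fix the region in which sources are allowed to move. Choose a ball $B_*$ centred on $\Gamma$ with $B_*\cap\p\Omega_2\subset\Gamma$ and $B_*\cap\overline{\Omega_1}=\emptyset$, and set
\begin{equation*}
D:=G\cup B_*.
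\end{equation*}
This set is open, bounded and connected, and it contains points outside $\overline{\Omega_2}$. Every $w\in H^2_c(D)$ vanishes in $\Omega_1$ and satisfies $w|_{\p\Omega_2}\in\widetilde H^{1/2}(\Gamma)$. Cutting off the solution from Lemma~\ref{lem:solve} gives the basic step.

\begin{lem}\label{lem:step}
There is $C_1$ such that the following holds for all $\tau\geq C_1k$ and all balls $B$ with $4B\subset D$. Each $f\in L^2(\R^n)$ which vanishes outside $2B$ can be written as $f=Pw+g+h$, where $w\in H^2_c(4B)$, the function $g$ vanishes outside $B$, and
\begin{equation*}
\|w\|_{H^1(\R^n)}+\|g\|\leq\tfrac12e^{19\tau}\|f\|,\qquad\|h\|\leq\tfrac12e^{-\tau}\|f\|.
\end{equation*}
\end{lem}

\begin{proof}
Consider first $B=B_1$, and let $W$ be given by Lemma~\ref{lem:solve}(a) with $\phi=12\tau/|x|$. We have $\phi\geq6\tau$ in $A\cap B_2$, $\phi\leq24\tau$ in $A$, and $\phi\leq4\tau$ in $A\setminus B_3$. Hence
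\begin{equation*}
\|W\|_{L^2(A)}\leq e^{18\tau}\|f\|,\qquad\|W\|_{L^2(A\setminus B_3)}\leq e^{-2\tau}\|f\|.
\end{equation*}
Fix $\zeta\in C_c^\infty(A)$ with $\zeta=1$ near $\{1\leq|x|\leq3\}$ and put $w=\zeta W$. The function
\begin{equation*}
f-Pw=(1-\zeta)f-[\D,\zeta]W
\end{equation*}
vanishes for $1\leq|x|\leq3$. Let $g$ be its part in $\{|x|<1\}$ and $h$ its part in $\{|x|>3\}$. We apply \eqref{eq:interior} in $A$ and in $A\setminus\overline{B_3}$, where $f=0$, to find
\begin{equation}\label{eq:step}
\|w\|_{H^1(\R^n)}+\|g\|\leq Ck^2e^{18\tau}\|f\|,\qquad\|h\|\leq Ck^2e^{-2\tau}\|f\|.
\end{equation}

For $B=B_\lambda(x_0)$ we apply this to $f(x_0+\lambda\,\cdot)$, with the coefficients $\lambda^2q(x_0+\lambda\,\cdot)$ and $\lambda^2V(x_0+\lambda\,\cdot)$. The resulting functions are scaled back to $\lambda^2w(\frac{x-x_0}\lambda)$, $g(\frac{x-x_0}\lambda)$ and $h(\frac{x-x_0}\lambda)$. Since $\lambda\leq\operatorname{diam}D$, one value of $M$ serves for all balls, and \eqref{eq:step} holds with $C$ independent of $B$. It remains to choose $C_1\geq C_0$ so large that $Ck^2\leq\frac12e^{C_1k}$ for all $k\geq1$.
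\end{proof}

To count the steps we use the cone property of the Lipschitz domain $G$. There are $\gamma\in(0,1)$, finitely many open sets $U_j$ covering $\overline G$, and vectors $a_j$ with $|a_j|\leq1$ such that
\begin{equation}\label{eq:cone}
x+ta_j\in G_{\gamma t}\qquad\text{for }x\in U_j\cap\overline G,\ 0<t\leq1.
\end{equation}
Indeed, near a boundary point $G$ is the region above a Lipschitz graph and we take a short vertical vector. Near an interior point we take the zero vector.

\begin{proof}[Proof of Proposition~\ref{prop:sources}]
We call a ball \emph{$0$-accessible} if it is disjoint from $\Omega_2$. We call it \emph{$(N+1)$-accessible} if it is contained in $2B$ for some $N$-accessible ball $B$ with $4B\subset D$.

\smallskip
\emph{Step 1: Iteration.} We claim that if $f\in L^2(\R^n)$ vanishes outside an $N$-accessible ball and $\tau\geq C_1k$, then there is $w\in H^2_c(D)$ with
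\begin{equation}\label{eq:induction}
\|Pw-f\|_{L^2(\Omega_2)}\leq e^{-\tau}\|f\|,\qquad\|w\|_{H^1(\R^n)}\leq e^{(20^N-1)\tau}\|f\|.
\end{equation}
For $N=0$ we take $w=0$. To pass from $N$ to $N+1$, write $f=Pw_1+g+h$ by Lemma~\ref{lem:step}. The induction hypothesis applies to $g$, with $20\tau$ in place of $\tau$, and gives a function $w_2$. For $w=w_1+w_2$ we have $Pw-f=(Pw_2-g)-h$, so that
\begin{align*}
\|Pw-f\|_{L^2(\Omega_2)}&\leq e^{-20\tau}\|g\|+\|h\|\leq e^{-\tau}\|f\|,\\
\|w\|_{H^1(\R^n)}&\leq e^{20(20^N-1)\tau}\big(\|w_1\|_{H^1(\R^n)}+\|g\|\big)\leq e^{(20^{N+1}-1)\tau}\|f\|.
\end{align*}

\smallskip
\emph{Step 2: The number of balls.} For $x\in D$ let $d(x)=\dist(x,\p D)$ and $B^x=B_{d(x)/4}(x)$. Let $N(x)\leq\infty$ be the least $N$ for which $B^x$ is $N$-accessible. If $|y-x|\leq d(x)/5$, then $d(y)\leq\frac65d(x)$, whence $B^y\subset2B^x$ and $N(y)\leq N(x)+1$. If $|y-x|\leq d(x)/6$, then also $|y-x|\leq d(y)/5$. Therefore
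\begin{equation}\label{eq:Harnack}
N(x)-1\leq N(y)\leq N(x)+1\qquad\text{if }|y-x|\leq d(x)/6.
\end{equation}
For $x\in D\setminus\overline{\Omega_2}$ some ball $2^{-i}B^x$ is $0$-accessible, and so $N(x)\leq i$. As $D$ is connected, \eqref{eq:Harnack} shows that $N$ is finite in $D$ and bounded on the compact set $G_\gamma$.

Now let $x\in G_\rho\cap U_j$ and $x_t=x+ta_j$ for $0\leq t\leq1$. By \eqref{eq:cone},
\begin{equation*}
d(x_t)\geq\max\{\gamma t,\rho-t\}\geq\tfrac\gamma3(t+\rho).
\end{equation*}
By \eqref{eq:Harnack}, $N(x_t)$ changes by at most one when $t+\rho$ grows by a factor of at most $1+\gamma/18$. Since $x_1\in G_\gamma$, we conclude that
\begin{equation*}
N_\rho:=\sup_{x\in G_\rho}N(x)\leq C\log(1/\rho).
\end{equation*}

\smallskip
\emph{Step 3: Conclusion.} Cover $G_\rho$ by at most $C\rho^{-n}$ balls $B_{\rho/4}(x)\subset B^x$ with $x\in G_\rho$, and split $f$ accordingly into its restrictions to disjoint sets. We apply \eqref{eq:induction} to each piece, let $w\in H^2_c(D)$ be the sum of the resulting functions, and put $u=R(Pw)-w$. Then $Pu=0$ in $\Omega_2$, $u|_{\p\Omega_2}\in\widetilde H^{1/2}(\Gamma)$, and \eqref{eq:correction} gives
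\begin{equation*}
\|u-Rf\|_{L^2(\Omega_1)}\leq E\|f\|,\qquad\|u\|_{H^{1/2}(\p\Omega_2)}\leq E\,e^{20^{N_\rho}\tau}\|f\|,\qquad E:=Ck^{n-2}\rho^{-n}e^{-\tau}.
\end{equation*}
Take $\tau=C_2\rho^{-1}\log(e^k/\eta)$, where the constant $C_2\geq C_1$ is so large that $E\leq\eta$. By Step 2 and $\rho\leq\frac12$, we have $20^{N_\rho}C_2\rho^{-1}\leq\rho^{-m}$ for a fixed $m\geq1$. This proves both bounds.
\end{proof}

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:Runge}

It remains to write $v$, exactly or approximately, as the potential of a source in some $G_\rho$. We use the normalization of Section~\ref{sec:normalization}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Extend $v$ to a function with $\|v\|_{H^1(\R^n)}\leq C$ and with support in a fixed compact set $K\subset\Omega_2$. The distribution $F=Pv$ satisfies
\begin{equation*}
\|F\|_{H^{-1}(\R^n)}\leq Ck^2,\qquad\supp F\subset K\setminus\Omega_1\subset\overline G.
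\end{equation*}
Fix $t_0\in(0,1)$ and $\zeta\in C_c^\infty(\Omega_2)$ with $\zeta=1$ in $K+B_{2t_0}$.

\smallskip
\emph{Step 1: Shifting the source.} With $U_j$, $a_j$ and $\gamma$ as in \eqref{eq:cone}, fix $\theta_j\in C_c^\infty(U_j)$ with $\sum_j\theta_j=1$ near $\overline G$, and $\psi_j\in C_c^\infty(B_{\gamma/2}(a_j))$ with $\int\psi_j\,dx=1$. For $0<t\leq t_0$ put
\begin{equation*}
f:=\sum_j(\theta_jF)*\big(t^{-n}\psi_j(\cdot/t)\big).
\end{equation*}
By \eqref{eq:cone}, $f$ is supported in $G_{\gamma t/2}\cap(K+B_{2t})$. The Fourier multipliers of these convolutions obey $|\widehat\psi_j(t\xi)|\leq Ct^{-1}(1+|\xi|)^{-1}$ and $|\widehat\psi_j(t\xi)-1|\leq Ct|\xi|$. As $F=\sum_j\theta_jF$, this yields
\begin{equation}\label{eq:mollify}
\|f\|\leq Ck^2t^{-1},\qquad\|f-F\|_{H^{-2}(\R^n)}\leq Ck^2t.
\end{equation}

\smallskip
\emph{Step 2: The error of the shift.} Let $h=Rf-v\in L^2(\Omega_2)$ and $z=\zeta Rh$. By \eqref{eq:interior} and \eqref{eq:resolvent}, $\|z\|_{H^2(\R^n)}\leq Ck^n\|h\|_{L^2(\Omega_2)}$. We have $z=Rh$ on $\supp f$ and $Pz=h$ on $\supp v$. Since $R$ is symmetric, \eqref{eq:mollify} gives
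\begin{equation*}
\|h\|_{L^2(\Omega_2)}^2=\int_{\Omega_2}(f\,Rh-vh)\,dx=\int_{\R^n}(fz-v\,Pz)\,dx=\langle f-F,z\rangle\leq Ck^{n+2}t\,\|h\|_{L^2(\Omega_2)}.
\end{equation*}
Thus $\|Rf-v\|_{L^2(\Omega_2)}\leq Ck^{n+2}t$.

\smallskip
\emph{Step 3: Choice of $t$.} Let $u$ be given by Proposition~\ref{prop:sources} with $\rho=\gamma t/2$ and $\eta=t^2$. By \eqref{eq:mollify} and Step 2,
\begin{equation*}
\|u-v\|_{L^2(\Omega_1)}\leq t^2\|f\|+Ck^{n+2}t\leq C_3k^{n+2}t,
\end{equation*}
where we may assume $C_3\geq1/t_0$. For $t=\epsilon/(C_3k^{n+2})$ the right hand side is $\epsilon$. Both $k$ and $\epsilon^{-1}$ are then at most $t^{-1}$, so that
\begin{equation*}
\epsilon^{-1}\|u\|_{H^{1/2}(\p\Omega_2)}\leq Ct^{-4}\big(e^{1/t}t^{-2}\big)^{(\gamma t/2)^{-m}}\leq Ce^{Ct^{-m-1}}.
\end{equation*}
This is the assertion, with $\mu=m+1$ and $s=(n+2)\mu\geq2n+4\geq n+6$.
\end{proof}

If $v$ extends past $\overline{\Omega_1}$, no shift is necessary.

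\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix $\chi\in C_c^\infty(\widetilde\Omega_1)$ with $\chi=1$ near $\overline{\Omega_1}$. Then $\chi v=Rf$ with $f=[\D,\chi]v$. This source is supported in $G_\rho$ for a fixed $\rho\leq\frac12$, and $\|f\|\leq C_4$ for a constant $C_4\geq1$. Proposition~\ref{prop:sources} with $\eta=\epsilon/C_4$ gives
\begin{equation*}
\|u-v\|_{L^2(\Omega_1)}\leq\epsilon,\qquad\epsilon^{-1}\|u\|_{H^{1/2}(\p\Omega_2)}\leq Ce^{Ck}\epsilon^{-\nu},\qquad\nu=1+\rho^{-m}.\qedhere
\end{equation*}
\end{proof}

\section{Polynomial Bounds in the Convex Geometry}\label{sec:convex}

In the setting of Theorem~\ref{thm:3} the source can be moved outwards in a single step. For this we use case (b) of Lemma~\ref{lem:solve}, in which the lower bound on $\tau$ does not involve $k$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We normalize as in Section~\ref{sec:normalization}. For $|x|\geq2$ set $q(x)=q(2x/|x|)$ and $V(x)=0$. Then $q$ is Lipschitz in $A=B_4\setminus\overline{B_{1/2}}$, with $2q+x\cdot\nabla q\geq0$ almost everywhere.

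Let $a=\delta/4$ and fix $\chi\in C_c^\infty(B_{1+4a})$ with $\chi=1$ in $B_{1+3a}$. Since $v=0$ on $\p B_{1/2}$, we have $\chi v\in H^1_0(\Omega_2)$, and hence $\chi v=Rf$ with $f=[\D,\chi]v$. Here $\|f\|\leq C$ and $f=0$ in $B_{1+3a}$. For $\tau\geq C_0$, Lemma~\ref{lem:solve}(b) thus provides a solution of $PW=f$ in $A$ with
\begin{equation*}
\|W\|_{L^2(A\cap B_{1+2a})}\leq Ce^{-a\tau},\qquad\|W\|_{L^2(A)}\leq Ce^{3\tau}.
\end{equation*}
Fix $\zeta\in C_c^\infty(B_4\setminus\overline{B_1})$ with $\zeta=1$ for $1+a\leq|x|\leq3$, and put $w=\zeta W$. In $\Omega_2$ we have $Pw-f=[\D,\zeta]W$, which vanishes there unless $1\leq|x|\leq1+a$. Applying \eqref{eq:interior} in $A\cap B_{1+2a}$ and in $A$, we find
\begin{equation*}
\|Pw-f\|_{L^2(\Omega_2)}\leq Ck^2e^{-a\tau},\qquad\|w\|_{H^1(\Omega_2)}\leq Ck^2e^{3\tau}.
\end{equation*}
As $w=0$ in $B_1$, the solution $u=R(Pw)-w$ vanishes on $\p B_{1/2}$. By \eqref{eq:correction}, for a constant $C_5\geq1$,
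\begin{equation*}
\|u-v\|_{L^2(\Omega_1)}\leq C_5k^ne^{-a\tau},\qquad\|u\|_{H^{1/2}(\p B_2)}\leq Ck^2e^{3\tau}.
\end{equation*}
The choice $\tau=C_0+a^{-1}\log(C_5k^n/\epsilon)$ proves the theorem with $s=2+12n/\delta$ and $\nu=1+12/\delta$.
\end{proof}

\begin{thebibliography}{ARRV09}

\bibitem[ARRV09]{ARRV09}
G.~Alessandrini, L.~Rondi, E.~Rosset and S.~Vessella,
\emph{The stability for the Cauchy problem for elliptic equations},
Inverse Problems 25 (2009), 123004.

\bibitem[And93]{A93}
V.~Andrievskii,
\emph{Uniform harmonic approximation on compact sets in $\R^k$, $k\geq3$},
SIAM J. Math. Anal. 24 (1993), 216--222.

\bibitem[CV02]{CV02}
F.~Cardoso and G.~Vodev,
\emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II},
Ann. Henri Poincar\'e 3 (2002), 673--691.

\bibitem[Cha26]{C26}
P.~Charron,
\emph{Extension properties of solutions to the Helmholtz equation in $\R^3$ and approximation by rescaled toral eigenfunctions},
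arXiv:2612.11219.

\bibitem[CCL26]{CCL26}
Y.~Chen, J.~Cheng and T.~Li,
\emph{Explicit Runge approximation for Helmholtz equation with cylindrical harmonics},
arXiv:2607.23699.

\bibitem[Dat14]{D14}
K.~Datchev,
\emph{Quantitative limiting absorption principle in the semiclassical limit},
Geom. Funct. Anal. 24 (2014), 740--747.

\bibitem[EGP19]{EGP19}
A.~Enciso, M.~\'A.~Garc\'ia-Ferrero and D.~Peralta-Salas,
\emph{Approximation theorems for parabolic equations and movement of local hot spots},
Duke Math. J. 168 (2019), 897--939.

\bibitem[GRZ21]{GRZ21}
M.~\'A.~Garc\'ia-Ferrero, A.~R\"uland and W.~Zato\'n,
\emph{Runge approximation and stability improvement for a partial data Calder\'on problem for the acoustic Helmholtz equation},
arXiv:2101.04089.

\bibitem[H\"or65]{H65}
L.~H\"ormander,
\emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator},
Acta Math. 113 (1965), 89--152.

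\bibitem[JK95]{JK95}
D.~Jerison and C.~E.~Kenig,
\emph{The inhomogeneous Dirichlet problem in Lipschitz domains},
J. Funct. Anal. 130 (1995), 161--219.

\bibitem[KV19]{KV19}
F.~Klopp and M.~Vogel,
\emph{Semiclassical resolvent estimates for bounded potentials},
Pure Appl. Anal. 1 (2019), 1--25.

\bibitem[Lea14]{L14}
D.~Lear,
\emph{A quantitative Runge's theorem in Riemann surfaces},
Reports@SCM 1 (2014), 15--32.

\bibitem[Mey63]{M63}
N.~G.~Meyers,
\emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations},
Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem[RS19]{RS19}
A.~R\"uland and M.~Salo,
\emph{Quantitative Runge approximation and inverse problems},
Int. Math. Res. Not. 2019, no.~20, 6216--6234.

\bibitem[Run85]{R85}
C.~Runge,
\emph{Zur Theorie der eindeutigen analytischen Functionen},
Acta Math. 6 (1885), 229--244.

\bibitem[ZDJ26]{ZDJ26}
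Y.~Zheng, Z.~Duan and S.~Jing,
\emph{Logarithmic stability from finite-time boundary measurements in an infinite slab},
arXiv:2611.30630.

\end{thebibliography}

\end{document}
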